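\documentclass[11pt,reqno]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\A}{\mathcal{L}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\step}[2]{\par\smallskip\noindent$\bullet~$\textsc{Step #1. }\textit{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{\bf Two-Sided Smoothing and Extinction Estimates\\ for Singular Nonlocal Diffusions\\ on Bounded Domains}
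\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Cauchy-Dirichlet problem for $\partial_tu=-\A u^m$, $0<m<1$, where $\A$ is a symmetric sub-Markovian operator on a bounded domain, with ground state $\Phi_1$. We prove that every datum $0\le u_0\in L^1_{\Phi_1}$ has only one nonnegative weak dual solution, and we determine exactly which of these solutions become bounded and which extinguish. For each individual datum, the extinction time, the waiting time for boundedness and the norm $\|u(t)\|_\infty$ are estimated from above and below by means of one explicit functional, with constants that depend only on $m$. In particular, the extinction time lies between $K$ and $2K/(1-m)$, where
\[
K=\big\|\A^{-1}[(\A^{-1}u_0)^{1/m}]\,/\,\A^{-1}u_0\big\|_\infty^m .
\]

For operators of order $2s$ with $\Phi_1\asymp{\rm dist}(\cdot,\partial\Omega)^\gamma$, we deduce that the threshold for the weighted $L^p_{\Phi_1}-L^\infty$ smoothing effect is $p=(N+\gamma)(1-m)/2s$. There is no restriction relating $s$ and $\gamma$, the exponents are sharp, and the critical case is settled. We also obtain matching boundary estimates, and a characterization by capacities of the data that extinguish on the whole space.
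\end{abstract}

{\small\tableofcontents}

\section{Introduction}

This paper is about nonnegative solutions of the problem
\begin{equation}\label{CDP}\tag{CDP}
\left\{\begin{array}{ll}
\partial_tu=-\A u^m&\quad\mbox{in }(0,\infty)\times\Omega,\\
u=0&\quad\mbox{on the lateral boundary},\\
u(0)=u_0&\quad\mbox{in }\Omega,
\end{array}\right.
\end{equation}
where $0<m<1$ and $\Omega\subset\RR^N$ is a bounded domain. The main examples of $\A$ are the Dirichlet Laplacian and the Restricted, Spectral and Censored Fractional Laplacians (RFL, SFL, CFL). They have order $2s\in(0,2]$, and their ground state satisfies $\Phi_1\asymp{\rm dist}(\cdot,\partial\Omega)^\gamma$ for some $\gamma\in(0,1]$.

The diffusivity $u^{m-1}$ is large where $u$ is small, so that solutions can vanish in finite time. It is small where $u$ is large, so that singularities can persist. Our goal is to read both phenomena off the initial datum.

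\medskip
\noindent\textbf{The known theory on bounded domains. }Bonforte, Ibarrondo and Ispizua \cite{BII} developed the theory of \eqref{CDP} for data $0\le u_0\in L^1_{\Phi_1}(\Omega)$, using the Weak Dual Solutions (WDS) and the Green function method of Bonforte and V\'azquez \cite{BV}. They construct a minimal WDS, and leave the uniqueness of WDS as an open problem. They prove $L^p-L^\infty$ smoothing for $p>N(1-m)/2s$, and a weighted $L^p_{\Phi_1}-L^\infty$ smoothing effect \cite[Theorem 2.8]{BII} when $p\ge1$,
\begin{equation}\label{old}
2s>\gamma\qquad\mbox{and}\qquad p>p_{c,\gamma}:=\frac{N(1-m)}{2s-\gamma}.
\end{equation}
The local case is surveyed in \cite{BF}.

For the heat equation, Fila, Souplet and Weissler \cite{FSW} showed that the weight ${\rm dist}(\cdot,\partial\Omega)$ acts as one more space dimension. For $\A=-\Delta$ and $p=1$, this suggests the threshold $m=\frac{N-1}{N+1}$, the reciprocal of the Brezis-Turner exponent \cite{BT}. To our knowledge, weighted smoothing with this threshold and improved global Harnack inequalities have been obtained for the Laplacian by Jiang, Wang and Xiong \cite{JWX}. We have not been able to consult that preprint, and we claim no priority for these local results.

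\medskip
\noindent\textbf{A short reminder about the whole space. }On $\RR^N$, V\'azquez \cite{Vaz} proved that data in the Marcinkiewicz space of exponent $N(1-m)/2>1$ extinguish, and that a Morrey condition is necessary for extinction. He also described solutions that become bounded only after a delay. Fractional versions of the sufficient conditions are due to V\'azquez and Volzone \cite{VV}. Uniqueness and smoothing in the Lebesgue and Marcinkiewicz scales have recently been studied by Boudaoud, de Pablo and Quir\'os \cite{BPQ}. We know of no earlier condition on the datum that is both necessary and sufficient for extinction, or for boundedness, in the full range $0<m<1$, even for $\A=-\Delta$.

\medskip
\noindent\textbf{Main results. }Our main result, Theorem \ref{thm.main}, gives such a condition in a quantitative form. For every $\lambda\ge0$, the first time at which $\|u(t)\|_\infty^{1-m}\le\lambda t$ is comparable to
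\[
\K_\lambda[u_0]=\left\|\frac{G_\lambda\big[(G_\lambda u_0)^{1/m}\big]}{G_\lambda u_0}\right\|_\infty^m,\qquad G_\lambda=(\lambda+\A)^{-1}.
\]
The constants depend only on $m$, and no Green function estimate or Sobolev inequality is assumed. The case $\lambda=0$ describes extinction, and the limit $\lambda\to\infty$ describes boundedness. We also prove the following.
\begin{itemize}\itemsep1pt
\item Nonnegative WDS are unique, hence they are all minimal (Theorem \ref{thm.uniq}).
\item The two conditions \eqref{old} can be replaced by $p>(N+\gamma)(1-m)/2s$. This threshold is optimal, and we describe what happens at the threshold itself (Theorem \ref{thm.weighted}).
\item Bounded solutions satisfy $u^m\asymp\Phi_1$, also when $2s\le\gamma$ (Theorem \ref{thm.bdry}).
\item On $\RR^N$, the extinction time is comparable to a power of a capacitary norm of $u_0$ (Theorem \ref{thm.RN}).
\end{itemize}

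\noindent\textbf{About the method. }If $u(T)=0$, then $\A^{-1}u_0=\int_0^Tu^m\dt$, and Jensen's inequality gives $\K_0[u_0]\le T$. Now the finiteness of $\K_0[u_0]$ is a known condition in elliptic theory. By the work of Brezis and Cabr\'e \cite{BC} and of Kalton and Verbitsky \cite{KV}, see also \cite{MV}, it characterizes the solvability of $\A v=\varepsilon v^{1/m}+u_0$ for small $\varepsilon>0$. We show that such a $v$ yields a barrier in separate variables for the potential $\A^{-1}u$, which forces extinction. Replacing $\A^{-1}$ by the resolvent turns this argument into a smoothing estimate.

Comparison of potentials goes back to Pierre \cite{P}. The version needed here, Lemma \ref{lem.max}, applies to solutions with no energy bound and no integrable time derivative. For this reason it also gives uniqueness.

\section{Preliminaries and main results}

\subsection{Main assumptions}

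\noindent\textbf{Assumptions on $\A$. }We always assume the following.
\begin{itemize}
\item[(A)] The operator $-\A$ generates a strongly continuous contraction semigroup on $L^1(\Omega)$, symmetric on $L^2(\Omega)$, such that $0\le e^{-t\A}f\le1$ whenever $0\le f\le1$. It has a bounded inverse on $L^1(\Omega)$, and $\A^{-1}$ is given by a symmetric kernel $\GG\ge0$. There are $\lambda_1>0$ and a bounded function $\Phi_1>0$ with $\A\Phi_1=\lambda_1\Phi_1$.
\end{itemize}
This is the setting of \cite{BII}, with the symmetry made explicit.

\medskip
\noindent\textbf{Assumptions on $\A^{-1}$. }These are needed only in Theorems \ref{thm.weighted} and \ref{thm.bdry}. Let $\Omega$ be smooth, $\delta={\rm dist}(\cdot,\partial\Omega)$, $s,\gamma\in(0,1]$, $N>2s$, and
\[
\Gamma(x,y)=\frac1{|x-y|^{N-2s}}\left(\frac{\delta(x)}{|x-y|}\wedge1\right)^\gamma\left(\frac{\delta(y)}{|x-y|}\wedge1\right)^\gamma,
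\]
where $a\wedge b=\min\{a,b\}$. With the labels of \cite{BII}, the two conditions are
\begin{gather}
c_0\,\delta(x)^\gamma\delta(y)^\gamma\le\GG(x,y)\le c_1\Gamma(x,y),\label{K2}\tag{K2}\\
\GG(x,y)\asymp\Gamma(x,y).\label{K4}\tag{K4}
\end{gather}
Condition \eqref{K4} implies \eqref{K2}, and \eqref{K2} implies $\Phi_1\asymp\delta^\gamma$, see \cite[Proposition 5.3]{BFV}. Conditions (A) and \eqref{K4} hold for the Laplacian and the SFL with $\gamma=1$, for the RFL with $\gamma=s$, and for the CFL with $s>1/2$ and $\gamma=2s-1$; see \cite[Section 2.2]{BII}.

\medskip
\noindent\textbf{Notations. }We set
\[
q=\frac1m,\qquad q'=\frac1{1-m},\qquad d=N+\gamma,\qquad {\rm d}\mu=\Phi_1\dx .
\]
We write $L^p_{\Phi_1}=L^p(\Omega,\mu)$, with norm $\|\cdot\|_{p,\Phi_1}$, and $X=L^1_{\Phi_1}$. For $p>1$, the weighted Marcinkiewicz space $M^p_{\Phi_1}$ has the norm $\sup_E\mu(E)^{\frac1p-1}\int_E|f|\rd\mu$. Inequalities between functions hold almost everywhere.

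For $\lambda\ge0$, let $G_\lambda=(\lambda+\A)^{-1}$ and $G=G_0$. The operator $G_\lambda=G-\lambda G_\lambda G$ has a symmetric kernel $0\le\GG_\lambda\le\GG$, so it acts on all nonnegative measurable functions. It is positive semidefinite on $L^2(\Omega)$, and
\begin{equation}\label{basic}
\lambda G_\lambda1\le1,\qquad G1\in L^\infty(\Omega),\qquad\int_\Omega G_\lambda f\rd\mu=\frac1{\lambda+\lambda_1}\int_\Omega f\rd\mu .
\end{equation}
Since $e^{-t\A}\Phi_1=e^{-\lambda_1t}\Phi_1$, the semigroup extends to a strongly continuous semigroup on $X$ with resolvents $G_\lambda$. In particular, $G$ is injective on $X$, and $\eta G_\eta f\to f$ in $X$ as $\eta\to\infty$. By interpolation, $\lambda G_\lambda$ is a contraction on every $L^p_{\Phi_1}$.

\subsection{The dual formulation. Uniqueness}

\begin{definition}[Weak dual solutions]
A nonnegative WDS of \eqref{CDP} on $[0,T)$ with datum $0\le u_0\in X$ is a function $0\le u\in C([0,T):X)$ such that
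\begin{equation}\label{WDS}\tag{WDS}
Gu(t)+\int_0^tu^m(\tau)\rd\tau=Gu_0\qquad\mbox{for all }t\in[0,T).
\end{equation}
\end{definition}

The map $f\mapsto f^m$ is continuous on the nonnegative cone of $X$. Hence \eqref{WDS} means that $Gu\in C^1([0,T):X)$, $\partial_tGu=-u^m$ and $u(0)=u_0$. This is equivalent to \cite[Definition 2.1]{BII}, as one sees by using test functions in separate variables there.

\begin{theorem}[Uniqueness of nonnegative WDS]\label{thm.uniq}
Assume {\rm(A)} and let $0\le u_0\in X$. On every interval $[0,T)$, $0<T\le\infty$, there is exactly one nonnegative WDS with datum $u_0$. Any two nonnegative WDS satisfy
\begin{equation}\label{contr}
\|(u(t)-v(t))_+\|_X\le\|(u_0-v_0)_+\|_X .
\end{equation}
Moreover, $t\mapsto t^{-q'}u(t)$ and the norms $\|u(t)\|_{p,\Phi_1}$, $1\le p\le\infty$, are nonincreasing.
\end{theorem}

\begin{remark}
The new assertion is uniqueness. For nonnegative solutions, it solves the problem stated after \cite[Theorem 2.4]{BII}. Our proof does not apply to sign-changing WDS, and we do not settle their uniqueness.
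\end{remark}

From now on, $u$ denotes the nonnegative WDS with datum $0\le u_0\in X$, $u_0\not\equiv0$.

\subsection{Two-sided smoothing effects and extinction time}

For $\lambda\ge0$ we define, with the convention $\inf\emptyset=\infty$,
\begin{align*}
T_\lambda=T_\lambda(u_0)&:=\inf\big\{t>0:\ \|u(t)\|_\infty^{1-m}\le\lambda t\big\},\\
\K_\lambda[u_0]&:=\inf\big\{K>0:\ G_\lambda\big[(G_\lambda u_0)^{1/m}\big]\le K^{1/m}\,G_\lambda u_0\big\}.
\end{align*}
The function $\|u(t)\|_\infty$ is nonincreasing and lower semicontinuous. Therefore, for $t>0$,
\begin{equation}\label{iff}
\|u(t)\|_\infty^{1-m}\le\lambda t\quad\Longleftrightarrow\quad t\ge T_\lambda .
\end{equation}
Thus $T_0$ is the \emph{extinction time}, and
\[
T_\infty:=\lim_{\lambda\to\infty}T_\lambda=\inf\{t>0:u(t)\in L^\infty(\Omega)\}
\]
is the \emph{waiting time for boundedness}.

\begin{theorem}[Two-sided smoothing and extinction estimates]\label{thm.main}
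Assume {\rm(A)} and let $m\in(0,1)$. For every datum $u_0$ as above and every $\lambda\ge0$,
\begin{equation}\label{main}
c_m\,\K_\lambda[u_0]\le T_\lambda(u_0)\le C_m\,\K_\lambda[u_0],\qquad c_m=\frac{1-m}7,\quad C_m=4\Big(\frac e{1-m}\Big)^{1/m}.
\end{equation}
For the extinction time we have, more precisely,
\begin{equation}\label{main0}
\K_0[u_0]\le T_0(u_0)\le\frac2{1-m}\,\K_0[u_0].
\end{equation}
The value $+\infty$ is allowed in these inequalities.
\end{theorem}

\begin{corollary}[Necessary and sufficient conditions]\label{cor}
Assume {\rm(A)}.
\begin{itemize}\itemsep2pt
\item[\rm(i)] The solution is bounded at some time if and only if it extinguishes in finite time, and this happens if and only if $\K_0[u_0]<\infty$.
\item[\rm(ii)] We have $c_m\inf_\lambda\K_\lambda[u_0]\le T_\infty\le C_m\inf_\lambda\K_\lambda[u_0]$. The solution is bounded at all positive times if and only if $\K_\lambda[u_0]\to0$ as $\lambda\to\infty$.
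\item[\rm(iii)] Let $\Lambda(t)=\inf\{\lambda\ge0:\K_\lambda[u_0]\le t\}$. Then, for all $t>0$,
\[
t\,\Lambda(t/c_m)\le\|u(t)\|_\infty^{1-m}\le t\,\Lambda(t/C_m).
\]
\item[\rm(iv)] For $1\le p<\infty$ and $\lambda\ge0$,
\[
\tfrac12\|G_\lambda\|_{L^p_{\Phi_1}\to L^{p/m}_{\Phi_1}}\le\sup_{\|u_0\|_{p,\Phi_1}=1}T_\lambda(u_0)\le C_m\|G_\lambda\|_{L^p_{\Phi_1}\to L^{p/m}_{\Phi_1}}.
\]
\end{itemize}
\end{corollary}

\begin{remark}
(i) By the last statement, a nonlinear $L^p_{\Phi_1}-L^\infty$ estimate is equivalent to a linear resolvent estimate.

\noindent(ii) We have not optimized $c_m$ and $C_m$. The upper constant in \eqref{main0} is within a factor $2$ of the best one. Indeed, if $S=G[S^{1/m}]$ and $u_0=S^{1/m}$, then $\K_0[u_0]=1$ and $u(t)=(1-(1-m)t)_+^{q'}u_0$.
\end{remark}

\noindent\textbf{The optimal weighted smoothing effect. }The critical exponents are
\[
p_*:=\frac{(N+\gamma)(1-m)}{2s}\qquad\mbox{and}\qquad m_*:=\frac{N+\gamma-2s}{N+\gamma}.
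\]
Note that $p_*<1$ if and only if $m>m_*$.

\begin{theorem}[Optimal $L^p_{\Phi_1}-L^\infty$ smoothing]\label{thm.weighted}
Assume {\rm(A)} and \eqref{K2}. Let $m\in(0,1)$ and $1\le p<\infty$. The constants below depend only on $m,p,\A$ and $\Omega$.
\begin{itemize}\itemsep2pt
\item[\rm(i)] If $p>p_*$, then $T_0\le C\|u_0\|_{p,\Phi_1}^{1-m}$ and, for all $t>0$,
\begin{equation}\label{smooth}
\|u(t)\|_\infty\le C\,\frac{\|u_0\|_{p,\Phi_1}^{2sp\,\vartheta}}{t^{(N+\gamma)\vartheta}},\qquad\vartheta=\frac1{2sp-(N+\gamma)(1-m)}.
\end{equation}
\item[\rm(ii)] If $p=p_*>1$, then
\[
T_0\le C\|u_0\|_{M^p_{\Phi_1}}^{1-m}\qquad\mbox{and}\qquad T_\infty\le C\lim_{k\to\infty}\|(u_0-k)_+\|_{M^p_{\Phi_1}}^{1-m}.
\]
In particular, if $u_0\in L^{p_*}_{\Phi_1}$, then $u(t)$ is bounded for all $t>0$.
\end{itemize}
If \eqref{K4} holds, these results are optimal in the following sense.
\begin{itemize}\itemsep2pt
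\item[\rm(iii)] If $p<p_*$, or if $p=p_*=1$, there is $u_0\in L^p_{\Phi_1}\cap L^\infty_{\rm loc}(\Omega)$ such that $u(t)$ is unbounded for every $t>0$.
\item[\rm(iv)] For small $t>0$, the supremum of $\|u(t)\|_\infty$ over the data with $\|u_0\|_{p,\Phi_1}=1$ is at least $c\,t^{-(N+\gamma)\vartheta}$ if $p>p_*$, and is infinite if $p=p_*$.
\end{itemize}
\end{theorem}

\begin{remark}
When $2s>\gamma$ we have $p_*<p_{c,\gamma}$, because $(N+\gamma)(2s-\gamma)<2sN$. When $2s\le\gamma$, the range \eqref{old} is empty. For $p=1$ the ranges compare as follows.
\begin{center}\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l|l}
Operator&Range in \cite{BII}&Exact range\\\hline
Laplacian&$m>\frac{N-1}N$&$m>\frac{N-1}{N+1}$\\
RFL&$m>\frac{N-s}N$&$m>\frac{N-s}{N+s}$\\
CFL&$m>\frac{N-1}N$&$m>\frac{N-1}{N+2s-1}$\\
SFL&$m>\frac{N+1-2s}N$, only for $s>\frac12$&$m>\frac{N+1-2s}{N+1}$, for all $s$
\end{tabular}
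\end{center}
Part (ii) is a weighted counterpart of the extinction and delayed regularity results of \cite{Vaz}.
\end{remark}

\subsection{Sharp boundary behaviour}

\begin{theorem}[Matching boundary estimates]\label{thm.bdry}
Assume {\rm(A)} and \eqref{K2}, and let $m\in(0,1)$. If $T_\infty<t<T_0$, then $u^m(t)\asymp\Phi_1$ in $\Omega$, with constants depending on $u$ and $t$.

If $m>m_*$, then every $u_0$ satisfies $T_0\asymp\|u_0\|_X^{1-m}$ and
\begin{equation}\label{GHP}
u^m(t,x)\asymp(T_0-t)^{\frac m{1-m}}\,\Phi_1(x)\qquad\mbox{for }T_0/2\le t<T_0,
\end{equation}
with constants independent of $u_0$ and $t$.
\end{theorem}

\begin{remark}
The upper bound in \cite[Theorem 2.9]{BII} has $\Phi_1^{2s/\gamma}$ in place of $\Phi_1$ when $2s<\gamma$, and a logarithmic loss when $2s=\gamma$. Theorem \ref{thm.bdry} removes both losses, and shows that bounded solutions have no anomalous boundary exponent. For the Laplacian, estimates of this type go back to \cite{DKV}; see also \cite{BF}. The behaviour near extinction for fractional Laplacians is studied in \cite{KY}.
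\end{remark}

\subsection{Extinction on the whole space}

The constants of Theorem \ref{thm.main} do not depend on the domain, so we can pass to the Cauchy problem for $(-\Delta)^s$, with $0<s\le1$ and $N>2s$. Let $0\le u_0\in L^1_{\rm loc}(\RR^N)$, $u_0\not\equiv0$. For $R\in\mathbb N$, let $u_R$ be the WDS in the ball $\{|x|<R\}$ for the RFL (the Laplacian if $s=1$), extended by zero. We call $u=\sup_Ru_R$ the minimal solution. We define $T_\lambda$ and $\K_\lambda$ as before, using the resolvent of $(-\Delta)^s$ on $\RR^N$, and we set $\K_\lambda[u_0]=\infty$ unless $G_\lambda u_0$ is finite a.e.

\begin{theorem}[The extinction space]\label{thm.RN}
The minimal solution on $\RR^N$ satisfies \eqref{main} and \eqref{main0}. If $0<m<(N-2s)/N$, then, with constants depending only on $N,s,m$,
\begin{equation}\label{cap}
T_0(u_0)^{\frac1{1-m}}\asymp\sup_E\frac{\int_Eu_0\dx}{{\rm cap}_{2s,\frac1{1-m}}(E)} .
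\end{equation}
Here ${\rm cap}_{\alpha,r}(E)=\inf\{\|f\|_r^r:f\ge0,\ (-\Delta)^{-\alpha/2}f\ge1\mbox{ on }E\}$ is the Riesz capacity, and $E$ runs over the compact sets of positive capacity.
\end{theorem}

Taking balls for $E$ gives back the necessary Morrey condition. The isocapacitary inequality gives back the sufficient Marcinkiewicz condition.

\medskip
Sections \ref{sec.smooth} and \ref{sec.ext} use Theorem \ref{thm.uniq} and the lemmas of the Appendix. These are proved in Sections \ref{sec.uniq} and \ref{sec.app}, which do not depend on Sections \ref{sec.smooth} and \ref{sec.ext}.

\section{Smoothing effects. The resolvent method}\label{sec.smooth}

We begin with two pointwise inequalities. The first is a form of the almost representation formula of \cite{BV,BII}.

\begin{lemma}[Pointwise estimates]
For $0\le t_0<t_1$ we have
\begin{equation}\label{rep}
(1-m)(t_1-t_0)\,u^m(t_1)\le\int_{t_0}^{t_1}u^m\dt=Gu(t_0)-Gu(t_1).
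\end{equation}
Let $\lambda,\sigma>0$ and $M=(\lambda\sigma)^{q'}$. Then $Z=G_\lambda u$ belongs to $C^1([0,\infty):X)$, and
\begin{equation}\label{Z}
0\le\partial_tZ+u^m\le\frac m\sigma Z+\frac{1-m}\sigma M\,G_\lambda1 .
\end{equation}
\end{lemma}

\begin{proof}
The time monotonicity of Theorem \ref{thm.uniq}, with the origin of time at $t_0$, gives $u^m(t)\ge\big(\frac{t-t_0}{t_1-t_0}\big)^{q'-1}u^m(t_1)$ on $(t_0,t_1)$. Integration gives \eqref{rep}.

Applying $I-\lambda G_\lambda$ to $\partial_tGu=-u^m$, we get $\partial_tZ+u^m=\lambda G_\lambda u^m$. By concavity,
\[
\lambda u^m\le\lambda M^{m-1}\big(mu+(1-m)M\big)=\frac1\sigma\big(mu+(1-m)M\big),
\]
and \eqref{Z} follows.
\end{proof}

\subsection{Upper bounds}

\begin{proposition}[Barriers for the potential]\label{prop.barrier}
Let $\lambda\ge0$ and $\tau>0$. Suppose that $g\in X$ satisfies
\[
g\ge u_0\qquad\mbox{and}\qquad G_\lambda g\le\tau g^m .
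\]
Then $T_\lambda\le2(eq')^q\,\tau$. If $\lambda=0$, then $T_0\le q'\tau$.
\end{proposition}

\begin{proof}
The same $g$ works for the data $u_0\wedge(n\Phi_1)^q$, which converge to $u_0$ in $X$. By \eqref{contr} and \eqref{iff}, it suffices to treat these data. By \eqref{nice} below, we may thus assume $u\le C\Phi_1$.

\step{1}{The case $\lambda=0$.} Let $\sigma=q'\tau$ and $a(t)=(1-t/\sigma)^{q'}$, so that $a'=-a^m/\tau$. The function $w=u-ag$ satisfies $w(0)\le0$, $w\le C\Phi_1$, and
\[
\partial_tGw=-u^m+\frac{a^m}\tau Gg\le(ag)^m-u^m\qquad\mbox{on }[0,\sigma].
\]
The right-hand side is negative where $w>0$. Lemma \ref{lem.max}(a) gives $Gu(\sigma)=Gw(\sigma)\le0$, hence $u(\sigma)=0$.

\step{2}{The case $\lambda>0$: the potential becomes bounded.} Let $\sigma=2q'\tau$ and $M=(\lambda\sigma)^{q'}$. On $[0,\sigma]$ define
\[
a(t)=\Big(1-\frac t\sigma\Big)^{q'},\qquad b(t)=\frac{Mt}\sigma,\qquad w=u-ag-b,\qquad W=G_\lambda w .
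\]
By \eqref{Z},
\[
\partial_tW-\frac m\sigma W\le-u^m+\Big(\frac m\sigma a-a'\Big)G_\lambda g+\Big(\frac{mb+(1-m)M}\sigma-b'\Big)G_\lambda1 .
\]
The last bracket is nonpositive, since $b\le M$. Also, $\frac m\sigma a-a'\le\frac{m+q'}\sigma a^m\le a^m/\tau$. Hence
\[
\partial_tW-\frac m\sigma W\le(ag)^m-u^m,
\]
which is negative where $w>0$. Lemma \ref{lem.max}(a), applied to $e^{-mt/\sigma}w$, gives $W(\sigma)\le0$. That is,
\[
Z(\sigma)\le M\,G_\lambda1\le M/\lambda=\sigma M^m .
\]

\step{3}{From the potential to the solution.} By \eqref{Z}, $\partial_tZ-\frac m\sigma Z+u^m\le(1-m)M^m$. We multiply by $e^{-m(t-\sigma)/\sigma}$ and integrate on $[\sigma,2\sigma]$. Since $Z(2\sigma)\ge0$, we get
\[
e^{-m}\int_\sigma^{2\sigma}u^m\dt\le Z(\sigma)+(1-m)\sigma M^m\le(2-m)\sigma M^m .
\]
As $(2-m)e^m\le e$, inequality \eqref{rep} gives $u^m(2\sigma)\le eq'M^m$. Therefore $\|u(t)\|_\infty^{1-m}\le(eq')^{q-1}\lambda\sigma$ for all $t\ge2\sigma$. We conclude that $T_\lambda\le2(eq')^{q-1}\sigma\le2(eq')^q\tau$.
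\end{proof}

We construct $g$ by the monotone iteration used for elliptic equations in \cite{BC,KV}. We call a functional $\NN$, defined on nonnegative measurable functions and with values in $[0,\infty]$, \emph{admissible} if it is subadditive, it is finite only on elements of $X$, and $\NN(\sup f_n)\le\sup\NN(f_n)$ for every nondecreasing sequence.

\begin{proposition}[Upper bounds for $T_\lambda$]\label{prop.norm}
Let $\lambda\ge0$ and $0<A<\infty$. Let $\NN$ be admissible and satisfy
\[
\NN\big((G_\lambda f)^q\big)\le\big(A\,\NN(f)\big)^q\qquad\mbox{for all }f\ge0 .
\]
If $0<\NN(u_0)<\infty$, then $T_\lambda(u_0)\le C_mA\,\NN(u_0)^{1-m}$. For $\lambda=0$, the constant $C_m$ can be replaced by $2q'$.
\end{proposition}

\begin{proof}
Let $\tau=2A\,\NN(u_0)^{1-m}$, $g_0=u_0$ and $g_{n+1}=u_0+(G_\lambda g_n/\tau)^q$. This sequence is nondecreasing. If $\NN(g_n)\le2\NN(u_0)$, then subadditivity and the hypothesis give
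\[
\NN(g_{n+1})\le\NN(u_0)+\big(A\,\NN(g_n/\tau)\big)^q .
\]
We use here, and require from now on as part of admissibility, that $\NN$ is positively homogeneous. The right-hand side is then at most $\NN(u_0)+\big(2A\,\NN(u_0)/\tau\big)^q=2\NN(u_0)$.

It follows that $g=\sup g_n$ belongs to $X$. By monotone convergence, $g=u_0+(G_\lambda g/\tau)^q$, so Proposition \ref{prop.barrier} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Write $h=G_\lambda u_0$.

\step{1}{Upper bounds.} Suppose that $\K_\lambda[u_0]<\infty$; it is positive because $h\not\equiv0$. Define
\[
\NN(f)=\inf\{c>0:G_\lambda f\le c\,h\}.
\]
This functional is admissible, by monotone convergence and \eqref{basic}, and $\NN(u_0)=1$. If $G_\lambda f\le ch$, then
\[
G_\lambda[(G_\lambda f)^q]\le c^qG_\lambda[h^q]\le\big(c\,\K_\lambda[u_0]\big)^qh .
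\]
Proposition \ref{prop.norm} with $A=\K_\lambda[u_0]$ gives both upper bounds.

\step{2}{Lower bound for $\lambda=0$.} If $u(\sigma)=0$, then $h=\int_0^\sigma u^m\dt$. By Jensen's inequality and $Gu(t)\le h$,
\[
G[h^q]\le\sigma^{q-1}\int_0^\sigma Gu(t)\dt\le\sigma^qh .
\]
Hence $\K_0[u_0]\le\sigma$.

\step{3}{Lower bound for $\lambda>0$: large values of $h$.} Suppose that $\|u(\sigma)\|_\infty\le M:=(\lambda\sigma)^{q'}$ for some $\sigma>0$. Set $k=2M/\lambda$ and $E=\{h>k\}$. The first inequality in \eqref{Z} gives
\begin{equation}\label{hbound}
h\le G_\lambda u(\sigma)+\int_0^\sigma u^m\dt .
\end{equation}
Since $G_\lambda u(\sigma)\le k/2$, we have $h\le2\int_0^\sigma u^m\dt$ on $E$. By Jensen's inequality,
\[
h^q\chi_E\le2^q\sigma^{q-1}\int_0^\sigma u\dt\in X,\qquad\mbox{so that}\qquad G_\lambda[h^q\chi_E]\le2^q\sigma^{q-1}\int_0^\sigma Z\dt .
\]
The second inequality in \eqref{Z} gives $\partial_tZ\le(Z+k/2)/\sigma$, hence $Z(t)\le e^{t/\sigma}(h+k/2)$. On $E$ we thus have $\int_0^\sigma Z\dt\le\frac32(e-1)\sigma h\le3\sigma h$. Therefore
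\begin{equation}\label{high}
G_\lambda[h^q\chi_E]\le3(2\sigma)^qh
\end{equation}
holds on $E$.

Now let $f=h^q\chi_E-3(2\sigma)^qu_0\in X$. The set $\{G_\lambda f>0\}$ is disjoint from $E$, so $f\le0$ on it. By the domination principle \eqref{dom}, $G_\lambda f\le0$. Hence \eqref{high} holds in all of $\Omega$.

\step{4}{Small values of $h$.} We have $k^{q-1}/\lambda=2^{q-1}\sigma^q$, because $q'(q-1)=q$. By \eqref{low},
\[
G_\lambda[h^q\chi_{\Omega\setminus E}]\le G_\lambda[(h\wedge k)^q]\le\frac{q'}2(2\sigma)^qh .
\]
Adding \eqref{high}, we obtain $\K_\lambda[u_0]\le2(3+q'/2)^m\sigma\le7q'\sigma$. The result follows by taking the infimum over $\sigma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Bounded data extinguish, by Proposition \ref{prop.norm} with $\NN=\|\cdot\|_\infty$ and $A=\|G1\|_\infty$. Together with \eqref{main0}, this proves (i). Statements (ii) and (iii) follow from \eqref{main}, \eqref{iff} and the monotonicity of $\lambda\mapsto T_\lambda$.

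The upper bound in (iv) is Proposition \ref{prop.norm} with $\NN=\|\cdot\|_{p,\Phi_1}$. For the lower bound, let $\sigma>T_\lambda$, so that $u(\sigma)\le\lambda\sigma\,u^m(\sigma)$. We insert this in \eqref{hbound}, which also holds for $\lambda=0$. Since $\lambda G_\lambda$ is a contraction on $L^{p/m}_{\Phi_1}$ and $\|u(t)\|_{p,\Phi_1}$ is nonincreasing, we get
\begin{equation}\label{necess}
\|G_\lambda u_0\|_{p/m,\Phi_1}\le2\sigma\,\|u_0\|_{p,\Phi_1}^m\qquad\mbox{for all }\sigma>T_\lambda .
\end{equation}
This proves (iv), since $G_\lambda$ preserves positivity.
\end{proof}

\subsection{Weighted smoothing effects. Proof of Theorem \ref{thm.weighted}}

The next lemma shows that, with respect to $\mu$, the resolvent behaves as in dimension $d=N+\gamma$.

\begin{lemma}[Weighted resolvent estimates]\label{lem.res}
Assume {\rm(A)} and \eqref{K2}. Let $1\le p\le r\le\infty$ and $\theta=\frac d{2s}\big(\frac1p-\frac1r\big)$. If $\theta<1$, then
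\[
\|G_\lambda f\|_{r,\Phi_1}\le C(1+\lambda)^{\theta-1}\|f\|_{p,\Phi_1}\qquad\mbox{for all }\lambda\ge0 .
\]
If $\theta=1$ and $1<p<r<\infty$, then $G$ is bounded from $M^p_{\Phi_1}$ to $M^r_{\Phi_1}$.
\end{lemma}

\begin{proof}
The kernel of $G_\lambda$ with respect to $\mu$ is $\kappa(x,y)=\GG_\lambda(x,y)/\Phi_1(y)$. By \eqref{basic}, its $\mu$-integral in either variable is at most $C/(1+\lambda)$. By \eqref{K2},
\[
\kappa(x,y)\le\frac{C\,|x-y|^{2s-N}}{(|x-y|+\delta(y))^\gamma}\asymp\frac{|x-y|^{2s-N}}{(|x-y|+\delta(x))^\gamma}.
\]
Fix $x$ and $\ell>0$, and define $\varrho$ by $\varrho^{2s-N}(\varrho+\delta(x))^{-\gamma}=\ell$. Then $\varrho\le\ell^{-1/(d-2s)}$. The set $\{y:\kappa(x,y)>C\ell\}$ lies in $\{|y-x|<\varrho\}$, so its $\mu$-measure is at most
\[
C\varrho^N(\varrho+\delta(x))^\gamma=C\varrho^{2s}/\ell\le C\ell^{-\frac d{d-2s}} .
\]
The same holds with $x$ and $y$ exchanged. Hence $\kappa$ is uniformly bounded in weak $L^{d/(d-2s)}(\mu)$ in each variable.

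By the weak Young inequality for kernels \cite[Theorem 6.36]{Fol}, an operator with such a kernel maps $L^p(\mu)$ to $L^r(\mu)$ whenever $1<p<r<\infty$ and $\frac1p-\frac1r=\frac{2s}d$. Real interpolation between two such pairs gives the second assertion.

If $\theta<1$, define $a\in[1,\frac d{d-2s})$ by $1-\frac1a=\frac1p-\frac1r$. We split the integral at the level $L=(1+\lambda)^{(d-2s)/2s}$. In either variable,
\[
\int_\Omega\kappa^a\rd\mu\le\frac{CL^{a-1}}{1+\lambda}+CL^{a-\frac d{d-2s}}\le C(1+\lambda)^{a(\theta-1)} .
\]
Young's inequality for kernels gives the first assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.weighted}]
We use Lemma \ref{lem.res} with $r=p/m$, for which $\theta=p_*/p$.

\step{1}{Proof of (i).} Proposition \ref{prop.norm} with $\NN=\|\cdot\|_{p,\Phi_1}$ gives
\[
T_\lambda\le C(1+\lambda)^{\theta-1}\|u_0\|_{p,\Phi_1}^{1-m}.
\]
For $\lambda=0$ this is the bound on $T_0$. Given $t>0$, choose $\lambda$ so that $C\lambda^{\theta-1}\|u_0\|_{p,\Phi_1}^{1-m}=t$. By \eqref{iff},
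\[
\|u(t)\|_\infty\le(\lambda t)^{q'}=C'\,\|u_0\|_{p,\Phi_1}^{\frac1{1-\theta}}\;t^{-\frac\theta{(1-\theta)(1-m)}},
\]
which is \eqref{smooth}.

\step{2}{Proof of (ii).} Write $\|\cdot\|$ for the norm of $M^p_{\Phi_1}$. Lemma \ref{lem.res} gives $\|(Gf)^q\|\le C\|f\|^q$, so the bound on $T_0$ follows from Proposition \ref{prop.norm}. For $\lambda>0$ consider
\[
\NN(f)=\inf_{k\ge0}\big\{\|(f-k)_+\|+\lambda^{-q'}k\big\}.
\]
This functional is homogeneous, subadditive, and bounded below by a positive multiple of $\|f\|_X$. Along a nondecreasing sequence on which $\NN$ is bounded, almost optimal levels $k$ stay bounded. Passing to a convergent subsequence of levels and using Fatou's lemma, we see that $\NN$ is admissible.

For every $k\ge0$ we have $(G_\lambda f)^q\le\big(2G[(f-k)_+]\big)^q+(2k/\lambda)^q$. Since $q+q'=qq'$,
\[
\NN\big((G_\lambda f)^q\big)\le C\|(f-k)_+\|^q+2^q(\lambda^{-q'}k)^q .
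\]
Thus Proposition \ref{prop.norm} applies with $A$ independent of $\lambda$, and gives
\[
T_\lambda\le C\big(\|(u_0-k)_+\|+\lambda^{-q'}k\big)^{1-m}.
\]
We let $\lambda\to\infty$ and then $k\to\infty$.

\step{3}{Data concentrated near the boundary.} From now on assume \eqref{K4}. Fix $x_0\in\partial\Omega$, with inner unit normal $\nu$. Let $D_r$ be the open ball of centre $x_0+2r\nu$ and radius $r$. For $r\le r_0$ small, we have $r<\delta<3r$ on $D_r$, and $\mu(D_r)\asymp r^d$. If $r\le\varrho\le r_0$, $x\in D_\varrho$ and $y\in D_r$, then $|x-y|\le6\varrho$, so $\GG(x,y)\ge c\varrho^{2s-N}(r/\varrho)^\gamma$. Hence
\begin{equation}\label{bump}
G\chi_{D_r}\ge c_2\,\varrho^{2s-d}r^d\qquad\mbox{on }D_\varrho .
\end{equation}

\step{4}{Proof of (iii).} Let $r_j=4^{-j}r_0$. The balls $D_{r_j}$ are disjoint, and
\[
u_0=\sum_{j\ge1}j^{-1-m}\,r_j^{-d/p}\,\chi_{D_{r_j}}\in L^p_{\Phi_1}\cap L^\infty_{\rm loc}(\Omega).
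\]
If $p<p_*$, we keep only the $j$-th term on $D_{r_j}$. By \eqref{bump},
\[
\int_{D_{r_j}}(Gu_0)^{pq}\rd\mu\ge c\,j^{-(1+m)pq}\,r_j^{2sq(p-p_*)}\longrightarrow\infty .
\]
If $p=p_*=1$, we keep all the terms of index at least $j$, and obtain $Gu_0\ge c\,j^{-m}r_j^{2s-d}$ on $D_{r_j}$. In this case $(d-2s)q=d$, so $\int_{D_{r_j}}(Gu_0)^q\rd\mu\ge c/j$.

In both cases $Gu_0\notin L^{p/m}_{\Phi_1}$, hence $T_0=\infty$ by \eqref{necess}. By Corollary \ref{cor}(i), $u(t)$ is never bounded.

\step{5}{Proof of (iv).} Take $u_0=H\chi_{D_r}$, with $H=\mu(D_r)^{-1/p}\asymp r^{-d/p}$. Let
\[
t_r=\tfrac12c_2H^{1-m}r^{2s}\asymp r^{2s(p-p_*)/p}.
\]
Since $u\le H$, \eqref{WDS} and \eqref{bump} give $Gu(t_r)\ge\frac12c_2Hr^{2s}$ on $D_r$. On the other hand, splitting the integral at $|x-y|=R$ and using \eqref{K2}, we get for every $R>0$
\[
Gu(t_r)\le CR^{2s}\|u(t_r)\|_\infty+CR^{2s-d}\|u(t_r)\|_X\le CR^{2s}\|u(t_r)\|_\infty+CR^{2s-d}Hr^d .
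\]
Choosing $R$ to be a large fixed multiple of $r$, we find $\|u(t_r)\|_\infty\ge cH$.

If $p>p_*$, then $t_r$ takes all small positive values and $H\asymp t_r^{-d\vartheta}$. If $p=p_*$, then $t_r\asymp1$, while $H\to\infty$ as $r\to0$. As $\|u(t)\|_\infty$ is nonincreasing, (iv) follows.
\end{proof}

\section{Boundary estimates and finite extinction time}\label{sec.ext}

\subsection{Proof of Theorem \ref{thm.bdry}}

\step{1}{Upper bound.} Fix an integer $n>d/2s$. We apply Lemma \ref{lem.res} $n$ times with $\frac1p-\frac1r=\frac1n$, and find that $G^n$ is bounded from $X$ to $L^\infty(\Omega)$. Hence $\int_\Omega f\,G^n1\dx=\int_\Omega G^nf\dx\le C\int_\Omega f\Phi_1\dx$ for all $f\ge0$. This means that $G^n1\le C\Phi_1$.

Suppose that $\|u(t_0)\|_\infty\le M$, and let $\tau>0$. For $t\ge t_0$, inequality \eqref{rep} gives
\[
u^m(t+\tau)\le\frac{q'}\tau Gu(t)\le\frac{q'M^{1-m}}\tau G[u^m(t)].
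\]
Iterating $n$ times with equal time steps, we obtain
\begin{equation}\label{up}
u^m(t)\le CM^m\Big(\frac{M^{1-m}}{t-t_0}\Big)^n\Phi_1\qquad\mbox{for all }t>t_0 .
\end{equation}

\step{2}{Lower bound.} If $T_\infty<\infty$, then $T_0<\infty$ by Corollary \ref{cor}. For $0<t<T_0$, condition \eqref{K2} and the time monotonicity give
\begin{equation}\label{down}
c\,\|u(t)\|_X\Phi_1\le Gu(t)=\int_t^{T_0}u^m\rd\tau\le(T_0-t)\Big(\frac{T_0}t\Big)^{\frac m{1-m}}u^m(t).
\end{equation}
Together with \eqref{up}, this proves the first assertion.

\step{3}{The range $m>m_*$.} Let $0\le t<T_0$ and $\ell=T_0-t$. Theorem \ref{thm.weighted}(i) with $p=1$ gives $\ell\le C\|u(t)\|_X^{1-m}$. Conversely, by \eqref{basic} and H\"older's inequality,
\[
\|u(t)\|_X=\lambda_1\int_t^{T_0}\|u^m\|_X\rd\tau\le C\ell\,\|u(t)\|_X^m .
\]
Thus $\|u(t)\|_X\asymp(T_0-t)^{q'}$ on $[0,T_0)$. For $t\ge T_0/2$, the lower bound in \eqref{GHP} now follows from \eqref{down}. Moreover $t-\ell\ge0$, and \eqref{smooth}, started at time $t-\ell$, gives $\|u(t-\ell/2)\|_\infty\le C\ell^{q'}$. The upper bound follows from \eqref{up} with $t_0=t-\ell/2$.\qed

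\subsection{Proof of Theorem \ref{thm.RN}}

Let $G^R_\lambda$ be the resolvent in $\{|x|<R\}$. It is the resolvent of the stable process (Brownian motion if $s=1$) killed on leaving the ball, so its kernel increases to that of $G_\lambda$ as $R\to\infty$. By \eqref{iff}, $T_\lambda$ is the supremum of the corresponding times for the solutions $u_R$.

\step{1}{Upper bounds.} Let $\K_\lambda[u_0]<\infty$ and $\tau=2\K_\lambda[u_0]$. We run the iteration of Proposition \ref{prop.norm} on $\RR^N$, with $\NN$ as in the proof of Theorem \ref{thm.main}. It gives $g=u_0+(G_\lambda g/\tau)^q$, with $G_\lambda g\le2G_\lambda u_0<\infty$ a.e. The kernel of $G_\lambda$ is locally bounded away from zero, so $g\in L^1_{\rm loc}(\RR^N)$. Since $G^R_\lambda g\le G_\lambda g\le\tau g^m$, Proposition \ref{prop.barrier} applies in every ball with the same $\tau$.

\step{2}{Lower bounds.} Let $T_\lambda<\infty$. Set $K=T_\lambda/c_m$, or $K=T_0$ if $\lambda=0$. By Theorem \ref{thm.main}, the functions $h_R=G_\lambda^Ru_0$ satisfy
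\[
G^R_\lambda[h_R^q]\le K^qh_R .
\]
Fix $R_0$, and let $\Phi$ be the ground state of $\{|x|<R_0\}$. For $R\ge R_0$, we use $G^{R_0}_\lambda\le G^R_\lambda$ and integrate against $\Phi$. This gives $\int h_R^q\Phi\dx\le C\int h_R\Phi\dx<\infty$, with $C$ independent of $R$. By H\"older's inequality, these integrals are bounded in $R$. Hence $G_\lambda u_0<\infty$ a.e., and monotone convergence gives $\K_\lambda[u_0]\le K$.

\step{3}{Capacities.} We use the following theorem of Maz'ya and Verbitsky \cite{MV}. Let $1<r<\infty$, $0<\alpha r<N$, $I_\alpha=(-\Delta)^{-\alpha/2}$, and let $\omega\ge0$ be a Radon measure. Then $\omega(E)\le A_1\,{\rm cap}_{\alpha,r}(E)$ holds for some $A_1$ and all compact $E$ if and only if $I_\alpha[(I_\alpha\omega)^{r'}]\le A_2\,I_\alpha\omega<\infty$ a.e. for some $A_2$. The best constants satisfy $A_2\asymp A_1^{r'-1}$.

We take $\alpha=2s$, $r=q'$ and $\omega=u_0\dx$. Then $A_2=\K_0[u_0]^q$, so $\K_0[u_0]\asymp A_1^{1-m}$. Now \eqref{cap} follows from \eqref{main0}.\qed

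\section{Existence and uniqueness. Proof of Theorem \ref{thm.uniq}}\label{sec.uniq}

Existence is known from \cite{BII}. We include a short construction, in the spirit of \cite{CP}, because it provides the bounds that we need under (A) alone. Let $X_+$ be the nonnegative cone of $X$. We define $\mathcal Bv=f$ whenever $v\in X_+$, $f\in X$ and $v^m=Gf$.

\step{1}{The implicit time step.} Suppose that $v_i+\varepsilon\mathcal Bv_i=f_i$ for $i=1,2$, with $\varepsilon>0$. Integrating \eqref{kato+} with respect to $\mu$ gives, for every $k\ge0$,
\[
\int_{\{v_1>v_2\}}(\mathcal Bv_1-\mathcal Bv_2)\rd\mu\ge0\qquad\mbox{and}\qquad\int_{\{v_1>k\}}\mathcal Bv_1\rd\mu\ge0 .
\]
Consequently,
\begin{equation}\label{accr}
\|(v_1-v_2)_+\|_X\le\|(f_1-f_2)_+\|_X,\qquad\|(v_1-k)_+\|_X\le\|(f_1-k)_+\|_X .
\end{equation}
In particular, $\mathcal B$ is accretive.

Next we solve $v+\varepsilon\mathcal Bv=f$ for $f\in X_+$. If $f$ is bounded and $\eta$ is large, the map
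\[
z\mapsto G_\eta\big[\eta z+(f-z^q)/\varepsilon\big]
\]
preserves order and sends $\{0\le z\le\|f\|_\infty^m\}$ into itself. Its iterates starting from $0$ increase to a fixed point $z$, and $v=z^q$ is a solution. For general $f$ we truncate, and we use \eqref{accr} to pass to the limit in $\varepsilon v^m=G(f-v)$.

Finally, the domain of $\mathcal B$ is dense in $X_+$, since $(\eta G_\eta f^m)^q\to f$ as $\eta\to\infty$ for bounded $f\ge0$.

\step{2}{The semigroup.} We have shown that $\mathcal B$ is accretive and that the range of $I+\varepsilon\mathcal B$ contains the closure $X_+$ of its domain. By the Crandall-Liggett theorem \cite{CL}, the limit
\[
S_tu_0=\lim_{\varepsilon\to0}(I+\varepsilon\mathcal B)^{-\lceil t/\varepsilon\rceil}u_0
\]
exists in $X$, locally uniformly in $t$, and defines a continuous semigroup on $X_+$. The iterates $u_j=(I+\varepsilon\mathcal B)^{-j}u_0$ satisfy $Gu_j+\varepsilon\sum_{i=1}^ju_i^m=Gu_0$. Hence $S_tu_0$ is a WDS.

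By \eqref{accr}, these solutions satisfy \eqref{contr}, and $\|(S_tu_0-k)_+\|_X$ is nonincreasing for every $k\ge0$. This gives the monotonicity of the norms for $p=1$ and $p=\infty$. Integration against $k^{p-2}\rd k$ gives it for $1<p<\infty$.

Since $\mathcal B[(n\Phi_1)^q]=n\lambda_1\Phi_1\ge0$, the first inequality in \eqref{accr} also shows that
\begin{equation}\label{nice}
v_0\le(n\Phi_1)^q\quad\Longrightarrow\quad S_tv_0\le(n\Phi_1)^q\le C_n\Phi_1\quad\mbox{for all }t\ge0 .
\end{equation}

\step{3}{Uniqueness.} Let $u$ be any nonnegative WDS on $[0,T)$ with datum $u_0$. Let $v_0=u_0\wedge(n\Phi_1)^q$ and $v(t)=S_tv_0$. We apply Lemma \ref{lem.max} twice, with $\lambda=0$, on an arbitrary interval $[0,\sigma]\subset[0,T)$.

First take $w=v-u$. Then $w(0)\le0$, and $w\le C_n\Phi_1$ because $u\ge0$. Also, $\partial_tGw=u^m-v^m$ is negative where $w>0$. Case (a) gives $Gv\le Gu$.

Next take $w=u-v-(u_0-v_0)$. Then $w(0)=0$ and $\partial_tGw=v^m-u^m\le n\Phi_1$. Where $w>0$ we have $u>v$, so $\partial_tGw<0$ there. Case (b) gives $Gw\le0$.

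We have proved that
\[
GS_tv_0\le Gu(t)\le GS_tv_0+G(u_0-v_0).
\]
As $n\to\infty$, we have $v_0\to u_0$ in $X$. Hence $Gu(t)=GS_tu_0$, and $u(t)=S_tu_0$ because $G$ is injective.

\step{4}{Time monotonicity.} We use the scaling argument of B\'enilan and Crandall \cite{BCr}. For $\alpha\ge1$, the function $\alpha^{-q'}u(\alpha t)$ is a WDS with datum $\alpha^{-q'}u_0\le u_0$. By uniqueness and \eqref{contr}, it lies below $u(t)$.\qed

\section{Appendix}\label{sec.app}

In this section we assume only (A), and $\lambda\ge0$ is fixed.

\subsection{Kato's inequality}

The following form of this classical inequality needs no kernel representation of $\A$.

\begin{lemma}[Kato's inequality]
Let $f\in X$ and $h=G_\lambda f$. Let $\phi:\RR\to\RR$ be convex and Lipschitz, with $\phi(0)=0$ and left derivative $\phi'$. Then
\begin{equation}\label{kato}
\phi(h)\le G_\lambda\big[\phi'(h)f+\lambda\big(\phi(h)-h\phi'(h)\big)\big].
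\end{equation}
In particular, for every $k\ge0$,
\begin{gather}
(h-k)_+\le G_\lambda\big[f\chi_{\{h>k\}}\big],\label{kato+}\\
f\le0\mbox{ on }\{h>0\}\quad\Longrightarrow\quad h\le0,\label{dom}\\
f\ge0\quad\Longrightarrow\quad\lambda G_\lambda\big[(h\wedge k)^q\big]\le q'k^{q-1}h .\label{low}
\end{gather}
\end{lemma}

\begin{proof}
Let $J=\eta G_\eta$, with $\eta>0$. The resolvent identity gives
\[
\eta(I-J)G_\lambda=\eta G_\lambda(I-J)=J(I-\lambda G_\lambda).
\]
The operator $J$ preserves positivity and $J1\le1$. Since $\phi(0)=0$, Jensen's inequality and convexity give $J\phi(h)\ge\phi(Jh)\ge\phi(h)-\phi'(h)(h-Jh)$. Therefore
\[
\eta(I-J)\phi(h)\le\phi'(h)\,J(f-\lambda h).
\]
We apply $G_\lambda$ and let $\eta\to\infty$. This gives $(I-\lambda G_\lambda)\phi(h)\le G_\lambda[\phi'(h)(f-\lambda h)]$, which is \eqref{kato}.

The choice $\phi(r)=(r-k)_+$ gives \eqref{kato+}, and the case $k=0$ gives \eqref{dom}. For \eqref{low}, let $\phi(r)=r_+^q$ for $r\le k$, continued by its tangent line for $r>k$. Then $0\le\phi'\le qk^{q-1}$, and $\phi(r)-r\phi'(r)=-(q-1)(r\wedge k)^q$ for $r\ge0$. Hence
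\[
0\le\phi(h)\le qk^{q-1}h-(q-1)\lambda G_\lambda[(h\wedge k)^q].\qedhere
\]
\end{proof}

\subsection{A maximum principle for potentials}

We first solve an obstacle problem in $X$. The bound $\rho\le w_+$ below is the classical Lewy-Stampacchia inequality.

\begin{lemma}[Obstacle problem]\label{lem.obs}
For every $w\in X$ there is $\rho$ such that $0\le\rho\le w_+$ and $G_\lambda\rho\ge G_\lambda w$, with equality on $\{\rho>0\}$.
\end{lemma}

\begin{proof}
Suppose first that $w$ is bounded. The convex continuous functional
\[
\rho\mapsto\frac12\int_\Omega\rho\,G_\lambda\rho\dx-\int_\Omega\rho\,G_\lambda w\dx
\]
has a minimizer $\rho$ on the closed bounded convex set $\{0\le\rho\le w_+\}\subset L^2(\Omega)$. Let $h=G_\lambda(w-\rho)$. The first order condition says that $\rho=w_+$ on $\{h>0\}$ and $\rho=0$ on $\{h<0\}$. The first fact and \eqref{dom} give $h\le0$. The second then gives $h=0$ on $\{\rho>0\}$.

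For general $w$, let $w_n$ be its truncation at the levels $\pm n$. Write the corresponding solutions as $\rho_n=\xi_nw_+$, with $0\le\xi_n\le1$. Along a subsequence, $\xi_n\to\xi$ weakly-$*$ in $L^\infty(\Omega)$. Set $\rho=\xi w_+$. For a.e. $x$, the function $\GG_\lambda(x,\cdot)|w|$ is integrable. Hence $h_n=G_\lambda(w_n-\rho_n)$ converges a.e. to $h=G_\lambda(w-\rho)$, and $h\le0$. Moreover, $w_+(|h_n|\wedge1)\to w_+(|h|\wedge1)$ strongly in $X$, so
\[
\int_\Omega\rho\,(|h|\wedge1)\rd\mu=\lim_{n\to\infty}\int_\Omega\xi_nw_+(|h_n|\wedge1)\rd\mu=0 .\qedhere
\]
\end{proof}

\begin{lemma}[Maximum principle for potentials]\label{lem.max}
Let $w\in C([0,\sigma]:X)$ be such that $W=G_\lambda w\in C^1([0,\sigma]:X)$. Assume that $W(0)\le0$ and that, for every $t$,
\[
\partial_tW(t)\le0\qquad\mbox{on }\{w(t)>0\}.
\]
Assume also that, for some constant $C>0$, one of the following holds on $[0,\sigma]$:
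\[
{\rm(a)}\quad w\le C\Phi_1,\qquad\qquad{\rm(b)}\quad\partial_tW\le C\Phi_1 .
\]
Then $W\le0$ on $[0,\sigma]$.
\end{lemma}

\begin{proof}
In both cases $W\le C'\Phi_1$. Let $\rho_t$ be given by Lemma \ref{lem.obs} for $w(t)$, and define
\[
F(t)=\frac12\int_\Omega\rho_t\,G_\lambda\rho_t\dx=\frac12\int_\Omega\rho_t\,W(t)\dx .
\]
Then $0\le F(t)\le C'\|w(t)\|_X<\infty$ and $F(0)=0$.

\step{1}{A one-sided bound.} Let $r<t$. Since $G_\lambda$ is positive semidefinite, truncation and monotone convergence give $\int_\Omega\rho_t\,G_\lambda\rho_r\dx\le F(t)+F(r)$. Using also $G_\lambda\rho_r\ge W(r)$, we obtain
\[
F(t)-F(r)\le\int_\Omega\rho_t\big(W(t)-G_\lambda\rho_r\big)\dx\le(t-r)\int_\Omega\rho_t\,Q_{r,t}\dx,
\]
where $Q_{r,t}=(W(t)-W(r))_+/(t-r)$. In case (a) we have $\rho_t\le C\Phi_1$, and the last integral is at most $C\max\|\partial_tW\|_X$. In case (b) we have $Q_{r,t}\le C\Phi_1$, and it is at most $C\max\|w\|_X$. Hence $F(t)-Lt$ is nonincreasing for some constant $L$. It follows that $F$ is differentiable a.e., and that $F(t)\le\int_0^tF'(r)\rd r$.

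\step{2}{The derivative is nonpositive.} Fix $t>0$ and let $r\uparrow t$. Then $Q_{r,t}\to(\partial_tW(t))_+$ in $X$. This limit vanishes on $\{\rho_t>0\}$, which is contained in $\{w(t)>0\}$. Therefore $\int_\Omega\rho_tQ_{r,t}\dx\to0$. In case (a) this follows from $\rho_t\le C\Phi_1$. In case (b) it follows by dominated convergence, with the majorant $C\rho_t\Phi_1$.

Thus $F'\le0$ a.e., and $F\equiv0$ by Step 1. The Cauchy-Schwarz inequality gives
\[
\Big(\int_\Omega G_\lambda\rho_t\dx\Big)^2\le2F(t)\int_\Omega G_\lambda1\dx=0 .
\]
We conclude that $W(t)\le G_\lambda\rho_t=0$.
\end{proof}

\begin{thebibliography}{99}\small\itemsep0pt

\bibitem{BCr} P. B\'enilan, M. G. Crandall, \emph{Regularizing effects of homogeneous evolution equations}, in: Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981, 23--39.

\bibitem{BF} M. Bonforte, A. Figalli, \emph{The Cauchy-Dirichlet problem for the fast diffusion equation on bounded domains}, arXiv:2308.08394.

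\bibitem{BFV} M. Bonforte, A. Figalli, J. L. V\'azquez, \emph{Sharp boundary behaviour of solutions to semilinear nonlocal elliptic equations}, Calc. Var. Partial Differential Equations 57 (2018).

\bibitem{BII} M. Bonforte, P. Ibarrondo, M. Ispizua, \emph{The Cauchy-Dirichlet problem for singular nonlocal diffusions on bounded domains}, arXiv:2203.12545.

\bibitem{BV} M. Bonforte, J. L. V\'azquez, \emph{A priori estimates for fractional nonlinear degenerate diffusion equations on bounded domains}, Arch. Ration. Mech. Anal. 218 (2015), 317--362.

\bibitem{BPQ} M.-E.-M. Boudaoud, A. de Pablo, F. Quir\'os, \emph{Fractional very fast diffusion equations in Lebesgue spaces: uniqueness and smoothing effects}, arXiv:2609.12703.

\bibitem{BC} H. Brezis, X. Cabr\'e, \emph{Some simple nonlinear PDE's without solutions}, Boll. Unione Mat. Ital. (8) 1-B (1998), 223--262.

\bibitem{BT} H. Brezis, R. E. L. Turner, \emph{On a class of superlinear elliptic problems}, Comm. Partial Differential Equations 2 (1977), 601--614.

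\bibitem{CL} M. G. Crandall, T. M. Liggett, \emph{Generation of semi-groups of nonlinear transformations on general Banach spaces}, Amer. J. Math. 93 (1971), 265--298.

\bibitem{CP} M. G. Crandall, M. Pierre, \emph{Regularizing effects for $u_t+A\varphi(u)=0$ in $L^1$}, J. Funct. Anal. 45 (1982), 194--212.

\bibitem{DKV} E. DiBenedetto, Y. C. Kwong, V. Vespri, \emph{Local space-analyticity of solutions of certain singular parabolic equations}, Indiana Univ. Math. J. 40 (1991), 741--765.

\bibitem{FSW} M. Fila, Ph. Souplet, F. B. Weissler, \emph{Linear and nonlinear heat equations in $L^q_\delta$ spaces and universal bounds for global solutions}, Math. Ann. 320 (2001), 87--113.

\bibitem{Fol} G. B. Folland, \emph{Real Analysis}, 2nd ed., Wiley, 1999.

\bibitem{JWX} X. Jiang, H.-Y. Wang, J. Xiong, \emph{Optimal weighted smoothing and asymptotics of ancient solutions for fast diffusion equations}, preprint, 2026 (cited from memory).

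\bibitem{KV} N. J. Kalton, I. E. Verbitsky, \emph{Nonlinear equations and weighted norm inequalities}, Trans. Amer. Math. Soc. 351 (1999), 3441--3497.

\bibitem{KY} T. K\"onig, M. Yu, \emph{Sharp extinction rates for positive solutions of fast diffusion equations}, arXiv:2411.04783.

\bibitem{MV} V. G. Maz'ya, I. E. Verbitsky, \emph{Capacitary inequalities for fractional integrals, with applications to partial differential equations and Sobolev multipliers}, Ark. Mat. 33 (1995), 81--115.

\bibitem{P} M. Pierre, \emph{Uniqueness of the solutions of $u_t-\Delta\varphi(u)=0$ with initial datum a measure}, Nonlinear Anal. 6 (1982), 175--187.

\bibitem{Vaz} J. L. V\'azquez, \emph{Smoothing and Decay Estimates for Nonlinear Diffusion Equations}, Oxford Univ. Press, 2006.

\bibitem{VV} J. L. V\'azquez, B. Volzone, \emph{Optimal estimates for fractional fast diffusion equations}, arXiv:1310.3218.

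\end{thebibliography}

\end{document}
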